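\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\wh}{\widehat}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RHom}{\mathrm{R}\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ob}{ob}

\begin{document}

\title{Dualizing Complexes Need Not Glue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an integral noetherian scheme that has dualizing complexes
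Zariski locally. The obstruction to gluing them is a class
$\ob(X) \in \HH^2(X, \OO_X^{\times})$. It vanishes for varieties and,
by a recent theorem of Bhatt, Blickle, Schwede and Tucker, for
$F$-finite schemes. We show that it does not vanish in general.

Theorem \ref{thm0.1} gives, in every characteristic, an excellent
normal affine surface that has no dualizing complex, although it is
the union of two open sets which embed in regular schemes. The
obstruction can have any finite order. Theorem \ref{thm0.2} says that
it can also have infinite order. Both rest on a formula for $\ob(X)$,
valid for a large class of excellent rings, in terms of the canonical
bundle of a smooth variety over a discretely valued field.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be an integral noetherian scheme, and suppose that every point
of $X$ has an open neighborhood carrying a {\em dualizing complex}.
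The problem settled here is whether $X$ itself must carry one.

Which schemes have dualizing complexes has been a basic question of
duality theory since \cite{RD} Section V.10 (see for instance
\cite{FFGR}, \cite{Fa}, \cite{Sh}, \cite{Og}, \cite{Hi}, \cite{Ka} and
\cite{Ly}). Kawasaki \cite{Ka} proved Sharp's conjecture that a
noetherian ring has one exactly when it is a quotient of a finite
dimensional Gorenstein ring. Excellent henselian local rings have one
\cite{Hi}. In the other direction, \cite{FR}, \cite{Og}, \cite{We} and
\cite{Ni} contain rings with no dualizing complex. Those rings are
local, so the failure there is not a matter of gluing open sets.

Gluing is a real issue, because a dualizing complex is unique only up
to a shift and a line bundle. On an integral scheme the shift can be
fixed at the generic point. The line bundles leave an obstruction
\[ \ob(X) \in \HH^2(X, \OO_X^{\times}) \]
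in Zariski cohomology, which we describe in Section 1. When $X$ is of
finite type over a base with a dualizing complex, Grothendieck's
theory makes canonical local choices, and so $\ob(X) = 0$. For
$F$-finite schemes Gabber \cite{Ga} obtained dualizing complexes on
affine open sets, and the global statement was proved only recently,
by Bhatt, Blickle, Schwede and Tucker \cite{BBST}. We know of no
earlier result deciding the question for excellent normal schemes,
even affine ones. The answer turns out to be negative.

\begin{thm} \label{thm0.1}
Let $n \geq 2$. There is an excellent normal domain $R$ of dimension
$2$, and an element $f \in R$, with these properties.
\begin{enumerate}
\item[\textup{(1)}] The rings $R_f$ and $R_{1-f}$ are quotients of
regular rings, and they have dualizing complexes.
\item[\textup{(2)}] The ring $R$ has no dualizing complex, and
$\ob(\Spec R)$ has order $n$.
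\item[\textup{(3)}] $\Spec R$ has exactly two singular points, and its
semilocal ring at these points has no dualizing complex.
\end{enumerate}
One can take $R$ to contain $\mbb{C}$, or to contain $\mbb{F}_p$, or
to have mixed characteristic $(0, p)$, for any prime $p$.
\end{thm}

Dimension $2$ is the least possible (Example \ref{exa1.1}). The next
theorem supplies the one remaining order.

\begin{thm} \label{thm0.2}
There is an excellent normal domain $R \supset \mbb{C}$ of dimension
$2$ such that $\Spec R$ has dualizing complexes locally and
$\ob(\Spec R)$ has infinite order. In each of the characteristics
listed in Theorem \textup{\ref{thm0.1}} there is an excellent normal
Cohen-Macaulay domain of dimension $3$ with the same two properties.
\end{thm}

\begin{cor} \label{cor0.1}
For excellent normal Cohen-Macaulay domains, none of the following
conditions is Zariski local: having a canonical module; being a
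quotient of a Gorenstein ring; being a quotient of a regular ring.

If $R$ is as in Theorem \textup{\ref{thm0.2}}, then every finite
$R$-module of finite injective dimension is torsion, and no domain
which is finite and flat over $R$ has a dualizing complex.
\end{cor}

The main tool is Theorem \ref{thm2.1}. It starts with an algebra $A$
of finite type over a discrete valuation ring with uniformizer $t$,
such that $A[1/t]$ is smooth. It produces an excellent ring $R$ with
the same $t$-adic completion as $A$, but with $R[1/t]$ factorial. Then
it identifies $\ob(\Spec R)$ with the obstruction to extending the
canonical bundle of $A[1/t]$ to a line bundle over $A$.

Several of the ingredients are old. Making noetherian rings by
perturbing coordinates with transcendental series goes back to Nagata,
and to \cite{FR} and \cite{Ro}; the flatness test for such rings is
developed in \cite{HRW}. Factoriality is used to exclude canonical
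modules of local rings in \cite{We}, and see also \cite{He}. Our
passage to the completion is a case of formal gluing, as in \cite{FR}
and \cite{BL}. The link between ranks of Gorenstein modules and a
cohomology class appears, for the Brauer group, in \cite{FFGR}.

The proofs of the three statements above are completed in Section 3.

\section{The Obstruction}

We first collect what is needed from \cite{RD}. A dualizing complex on
a noetherian scheme $X$ is a bounded complex $D$, with coherent
cohomology and finite injective dimension, such that
$\OO_X \to \RHom(D, D)$ is an isomorphism.

\begin{enumerate}
\item[(D1)] If $X$ is connected and $D, D'$ are dualizing, then
$\RHom(D, D') = L[i]$ for a line bundle $L$ and an integer $i$, and
$D' \cong L \otimes D[i]$ (\cite{RD} V.3.1).
\item[(D2)] A dualizing complex is represented, functorially with
respect to isomorphisms, by its residual complex. This is an actual
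bounded complex of injective sheaves, and its formation commutes with
restriction to open sets (\cite{RD} VI.1.1).
\item[(D3)] If $D$ is dualizing over a ring $S$, and $\wh{S}$ is the
completion of $S$ along an ideal, then $D \otimes_S \wh{S}$ is
dualizing over $\wh{S}$ (apply \cite{RD} V.3.5 at the maximal ideals,
and then V.8.2).
\item[(D4)] If $S \to S'$ is a faithfully flat map of noetherian
rings, and $D \otimes_S S'$ is dualizing over $S'$, then $D$ is
dualizing over $S$.
\end{enumerate}
For (D4), note that boundedness and finiteness of cohomology descend.
The other two conditions then descend because
$\Ext^i_S(N, D) \otimes_S S' = \Ext^i_{S'}(N \otimes_S S', D \otimes_S S')$
for bounded complexes $N$ with finite cohomology.

Now let $X$ be integral, with generic point $\eta$ and function field
$F$. Write $\mcal{I}_X$ for the sheaf of invertible fractional ideals.
In the exact sequence
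\begin{equation} \label{eqn1.1}
1 \to \OO_X^{\times} \to F^{\times} \to \mcal{I}_X \to 1
\end{equation}
the constant sheaf $F^{\times}$ is flasque, so
$\HH^1(X, \mcal{I}_X) \cong \HH^2(X, \OO_X^{\times})$.

For a nonempty open set $U$ let $\mcal{T}_X(U)$ be the set of
isomorphism classes of pairs $(D, \iota)$, where $D$ is a dualizing
complex on $U$ and $\iota : D_{\eta} \cong F$ is an isomorphism with
$F$ placed in degree $0$. An ideal $I \in \mcal{I}_X(U)$ acts by
$(D, \iota) \mapsto (I \otimes D, \iota)$.

\begin{lem} \label{lem1.1}
$\mcal{T}_X$ is a sheaf. If $X$ has dualizing complexes locally, then
$\mcal{T}_X$ is an $\mcal{I}_X$-torsor.
\end{lem}

\begin{proof}
The automorphisms of $D$ are the units on $U$, so a pair $(D, \iota)$
has no automorphism but the identity. Hence pairs on an open covering,
which are isomorphic on the overlaps, come with unique isomorphisms,
and these satisfy the cocycle condition. By (D2) their residual
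complexes glue, and so do local isomorphisms between two pairs. Thus
$\mcal{T}_X$ is a sheaf.

Given two pairs on $U$, the integer $i$ in (D1) is $0$. The maps
$\iota, \iota'$ identify $L_{\eta}$ with $F$, and so make $L$ a
fractional ideal. It is the unique one carrying the first pair to the
second.
\end{proof}

In the situation of the lemma we define
\[ \ob(X) := [\mcal{T}_X] \in \HH^1(X, \mcal{I}_X) \cong
\HH^2(X, \OO_X^{\times}) . \]
So $X$ has a dualizing complex if and only if $\ob(X) = 0$.

\begin{exa} \label{exa1.1}
If $\dim X \leq 1$ then $\HH^2(X, \OO_X^{\times}) = 0$ by
Grothendieck's vanishing theorem. In this case local existence implies
global existence.
\end{exa}

\begin{lem} \label{lem1.2}
Assume $X$ has dualizing complexes locally. Let $N$ be a bounded
complex on $X$ with coherent cohomology and finite injective
dimension, and let $m := \sum_i (-1)^i \dim_F \HH^i(N_{\eta})$. Then
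$m \cdot \ob(X) = 0$.
\end{lem}

\begin{proof}
Fix a basis of the $F$-line $\det (N_{\eta}^{\vee})$. For
$(D, \iota) \in \mcal{T}_X(U)$ the complex $\RHom(N|_U, D)$ is perfect
by \cite{RD} V.2.6, and it has rank $m$. Its determinant \cite{KM} is a
line bundle, which $\iota$ and the chosen basis turn into a fractional
ideal $\delta(D, \iota)$. The sheaf map
$\delta : \mcal{T}_X \to \mcal{I}_X$ satisfies
$\delta(I \otimes D, \iota) = I^m \delta(D, \iota)$. Therefore it
trivializes the $m$th power of the torsor $\mcal{T}_X$.
\end{proof}

We shall also trivialize dualizing complexes away from a divisor. Let
$S$ be a noetherian ring of finite dimension and $t \in S$ a
nonzerodivisor. From here on a hat denotes $t$-adic completion.

A {\em lattice} in an invertible $S[1/t]$-module $M$ is an invertible
$S$-submodule $L \subset M$ with $L[1/t] = M$. Thus $M$ has a lattice
exactly when it extends to a line bundle on $\Spec S$. The lattices in
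$S[1/t]$ form a group $Q(S)$. It acts simply transitively on the
lattices in $M$, if there are any. Let $T(S)$ be the set of
isomorphism classes of pairs $(D, \iota)$, where $D$ is a dualizing
complex over $S$ and $\iota : D[1/t] \cong S[1/t]$.

\begin{lem} \label{lem1.3}
\begin{enumerate}
\item[\textup{(1)}] Suppose $D_0$ is a dualizing complex over $S$ such
that $M := D_0[1/t]$ is an invertible module in degree $0$. Then
$L \mapsto L \otimes D_0$ is a $Q(S)$-equivariant bijection from the
set of lattices in $M^{-1}$ to $T(S)$.
\item[\textup{(2)}] Suppose $S[1/t]$ is regular. Then the maps
$Q(S) \to Q(\wh{S})$ and $T(S) \to T(\wh{S})$ are bijective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $(D, \iota) \in T(S)$. Every connected component of $\Spec S$
meets $\Spec S[1/t]$, so by (D1) the complex
$L := \operatorname{RHom}(D_0, D)$ is an invertible module in degree
$0$. The map $\iota$ identifies $L[1/t]$ with $M^{-1}$. This gives the
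inverse map.

\medskip \noindent
(2) The map $S \to S' := \wh{S} \times S[1/t]$ is faithfully flat. A
lattice in $S[1/t]$ lies between $t^j S$ and $t^{-j} S$ for some $j$,
and likewise over $\wh{S}$. The submodules in these two ranges
correspond under $- \otimes_S \wh{S}$, because
$t^{-j} S / t^j S = t^{-j} \wh{S} / t^j \wh{S}$. Invertibility can be
tested over $S'$. Hence $Q(S) = Q(\wh{S})$.

The map $T(S) \to T(\wh{S})$ exists by (D3), and it is equivariant. By
part (1) each of these sets is either empty or simply transitive. So
it suffices to show that $T(S)$ is nonempty when there is some
$(D', \iota') \in T(\wh{S})$. Define a complex $D$ of $S$-modules by a
distinguished triangle
\[ D \to D' \oplus S[1/t] \to \wh{S}[1/t] \to D[1] , \]
where the middle arrow is the difference of $\iota'$ and the natural
map. Inverting $t$ shows that $D[1/t] \to S[1/t]$ is an isomorphism.
Applying $- \otimes^{\mathrm{L}}_S S/tS$ shows that $D \to D'$ is an
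isomorphism modulo $t$, in the derived sense. Consequently
$D \otimes_S \wh{S} \to D'$ is an isomorphism both after inverting $t$
and modulo $t$. On the cohomology of its cone $t$ is then both locally
nilpotent and bijective, so the cone is zero. Thus $D \otimes_S S'$ is
dualizing, and $D$ is dualizing by (D4).
\end{proof}

\section{Rings with a Factorial Generic Fiber}

Let $V$ be an excellent discrete valuation ring, with uniformizer $t$
and fraction field $K$. Write $\wh{K} := \wh{V}[1/t]$, and
$P_K := P[1/t]$ for a $V$-algebra $P$. We assume throughout:
\begin{enumerate}
\item[($*$)] There are $\tau_1, \tau_2, \ldots \in \wh{V}$,
algebraically independent over $K$, such that $\wh{K}$ is separable
over $K(\tau_1, \ldots, \tau_l)$ for every $l$.
\end{enumerate}

\begin{exa} \label{exa2.1}
The ring $\mbb{Z}_{(p)}$ satisfies ($*$), since $\mbb{Z}_p$ is
uncountable. So does the local ring of a smooth complex curve at a
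closed point, with $\tau_i := \exp(t^i)$.

In characteristic $p$ take indeterminates $c_{ij}$ for $i, j \geq 1$.
Put $k := \mbb{F}_p(c_{ij})$, $V := k[t]_{(t)}$ and
$\tau_i := \sum_j c_{ij} t^j$. The differentials $\dd t$,
$\dd c_{ij}$, $\dd \tau_i$ are linearly independent in
$\Omega^1_{k((t)) / \mbb{F}_p}$. Indeed, given a relation, apply the
coefficientwise derivation $\partial / \partial c_{ij}$ with $j$
large. This shows that $\dd \tau_i$ does not occur. The derivations
$\partial / \partial t$ and $\partial / \partial c_{ij}$ then remove
the other terms. Now ($*$) follows from the differential criteria for
separability and algebraic independence, \cite{Ma} Section 26.
\end{exa}

\begin{lem} \label{lem2.1}
Let $P$ be a flat $V$-algebra of finite type, let
$u_1, \ldots, u_l \in P$, and let $G \to P_K$ be a flat homomorphism
of finite type $K$-algebras. Then
\[ G[x_1, \ldots, x_l] \to \wh{P}[1/t], \qquad
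x_i \mapsto u_i + t \tau_i , \]
is flat. If $G \to P_K$ is smooth then this homomorphism is regular.
\end{lem}

\begin{proof}
Introduce new coordinates $s_i := (x_i - u_i)/t$ in $P_K[x]$. The
homomorphism factors as
\[ G[x] \to P_K[x] = P_K \otimes_K K[s] \to P_K \otimes_K \wh{K}
\to \wh{P}[1/t] , \]
where $s_i \mapsto \tau_i$. The first arrow is a base change of
$G \to P_K$. The second is a finite type base change of
$K[s] \to \wh{K}$, which is regular by ($*$). The third is a
localization of the completion map of the excellent ring
$P \otimes_V \wh{V}$, so it is regular too (\cite{EGA} 7.8.3). Regular
maps of noetherian rings are closed under composition.
\end{proof}

\begin{lem} \label{lem2.2}
Let $C \neq 0$ be a flat noetherian $V$-algebra, let $G$ be a
noetherian domain containing $K$, and let $\phi : G \to C[1/t]$ be a
flat $K$-algebra homomorphism. Put $S := \phi^{-1}(C)$, and assume
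$S \to C/tC$ is surjective. Then $S[1/t] = G$, and
$S / t^j S = C / t^j C$ for all $j$. The map $S \to C \times G$ is
faithfully flat, and $S$ is noetherian.
\end{lem}

\begin{proof}
The definition of $S$ gives $S[1/t] = G$ and
$\phi^{-1}(t^j C) = t^j S$. Surjectivity modulo $t^j$ follows by
induction from surjectivity modulo $t$.

Call an $S$-module $N$ good if $\Tor_i^S(N, C) = 0$ for all $i > 0$.
Since $t$ is a nonzerodivisor on $S$ and on $C$, and $S/tS = C/tC$,
modules killed by $t$ are good. By extensions and direct limits, so
are all $t$-power torsion modules. Every $G$-module is good because
$\phi$ is flat. If $N$ has no $t$-torsion, then the sequence
$0 \to N \to N[1/t] \to N[1/t]/N \to 0$ shows that $N$ is good. An
arbitrary module is an extension of such a module by a $t$-power
torsion module. Hence $C$ is flat over $S$.

The primes of $S$ containing $t$ come from $C$, and the others come
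from $G$. So $S \to C \times G$ is faithfully flat, and $S$ inherits
the ascending chain condition.
\end{proof}

Let $A \supset V$ be a domain of finite type over $V$ in which $t$ is
not invertible. Assume $A_K$ is smooth over $K$ of dimension $r$, and
put
\[ \omega := \Omega^r_{A_K / K} . \]
Choose $V$-algebra generators $b_1, \ldots, b_l$ of $A$. By Lemma
\ref{lem2.1} the homomorphism
\[ \phi : K[x_1, \ldots, x_l] \to \wh{A}[1/t], \qquad
x_i \mapsto b_i + t \tau_i , \]
is regular. Define
\begin{equation} \label{eqn2.1}
R_0 := \phi^{-1}(\wh{A}) \qquad \text{and} \qquad
R := (1 + t R_0)^{-1} R_0 .
\end{equation}
The element $x_i \in R_0$ maps to $b_i$ modulo $t$, so Lemma
\ref{lem2.2} applies. Thus $R$ is a noetherian domain with
$\wh{R} = \wh{A}$, and $t$ lies in its Jacobson radical. The ring
$R_K$ is a localization of $K[x]$, so it is regular and factorial.

The schemes $X := \Spec R$ and $Y := \Spec A$ share the closed
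subscheme $Z := \Spec A/tA$. For an invertible $A_K$-module $M$ let
$\mcal{L}(M)$ be the sheaf on $Y$ of lattices in $M$. It has one-point
stalks off $Z$, so we regard it as a sheaf on $Z$. Put
$\mcal{Q} := \mcal{L}(A_K)$. When $M$ has lattices locally on $Y$, the
sheaf $\mcal{L}(M)$ is a $\mcal{Q}$-torsor.

\begin{thm} \label{thm2.1}
\begin{enumerate}
\item[\textup{(1)}] $R$ is an excellent domain of dimension $r + 1$.
If $A$ is normal, or Cohen-Macaulay, then so is $R$.
\item[\textup{(2)}] Let $R' := R_f$ and $A' := A_e$, where $f \in R$
and $e \in A$ have the same nonzero image in $A/tA$; or let $R'$ and
$A'$ be the semilocal rings at the same finite subset of $Z$. Then
$R'$ has a dualizing complex if and only if $\omega \otimes_A A'$ has
a lattice.
\item[\textup{(3)}] Suppose $\omega$ has lattices locally on $Y$. Then
$X$ has dualizing complexes locally, and there is an isomorphism
\[ \HH^1(Z, \mcal{Q}) \cong \HH^2(X, \OO_X^{\times}) \]
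sending $[\mcal{L}(\omega^{-1})]$ to $\ob(X)$. In particular
$m \cdot \ob(X) = 0$ if and only if $\omega^{\otimes m}$ has a lattice
over $A$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Every maximal ideal $\m$ of $R$ is a closed point of $Z$, and the
local rings $R_{\m}$ and $A_{\m}$ have the same $\m$-adic completion.
The ring $A_{\m}$ is an excellent domain of dimension $r + 1$. So this
completion is equidimensional of dimension $r + 1$, and it is normal,
or Cohen-Macaulay, if $A$ is. The dimension and the last two
properties pass to $R_{\m}$. Moreover $R_{\m}$ is universally
catenary, by \cite{Ma} Theorem 31.6.

The faithfully flat map $R \to \wh{A}$ is regular: its fibers over $Z$
are trivial, and its other fibers are fibers of $\phi$. The ring
$\wh{A}$ is excellent, being an adic completion of an excellent ring
\cite{KS}. Hence the map from $R_{\m}$ to its $\m$-adic completion,
which factors through $\wh{A}_{\m}$, is regular. By \cite{Ma} Theorem
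32.4, $R$ is a G-ring. Finally let $B$ be an $R$-algebra of finite
type. The preimage of its regular locus in $\Spec(B \otimes_R \wh{A})$
is the regular locus there, which is open. So the regular locus of $B$
is open, by \cite{EGA} 2.3.12. Therefore $R$ is excellent.

\medskip \noindent
(2) The relative dualizing complex of $A$ over $V$, suitably shifted,
is a dualizing complex $D_A$ with $D_A[1/t] = \omega$. The rings $R'$
and $A'$ have the same $t$-adic completion. So Lemma \ref{lem1.3}
gives an isomorphism $Q(R') \cong Q(A')$, and equivariant bijections
\begin{equation} \label{eqn2.2}
T(R') \cong T(\wh{A'}) \cong T(A') \cong
\{ \text{lattices in } \omega^{-1} \otimes_A A' \} .
\end{equation}
It remains to see that $T(R')$ is nonempty as soon as $R'$ has a
dualizing complex $D$. The domain $R'_K$ is regular and factorial, so
by (D1) the complex $D[1/t]$ is isomorphic to a shift of $R'_K$. Thus
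a shift of $D$ gives an element of $T(R')$.

\medskip \noindent
(3) Local existence follows from (2), since $Z$ contains all closed
points of $X$. Let $j : X_K \to X$ be the inclusion. Let
$\mcal{Q}_X \subset \mcal{I}_X$ be the subsheaf of ideals that are
trivial on $X_K$, and let $\mcal{T}'_X \subset \mcal{T}_X$ be the
subsheaf of pairs that restrict to $(\OO_{X_K}, 1)$. Their sections
over $\Spec R_f$ are $Q(R_f)$ and $T(R_f)$. Both have one-point stalks
off $Z$. The bijections (\ref{eqn2.2}) are induced by base change, so
they commute with restriction. They give compatible isomorphisms
$\mcal{Q}_X \cong \mcal{Q}$ and
$\mcal{T}'_X \cong \mcal{L}(\omega^{-1})$ of sheaves on $Z$.

Because $R_K$ is factorial, the sequence
\[ 1 \to j_* \OO_{X_K}^{\times} \to F^{\times} \to
\bigoplus\nolimits_{x} (i_x)_* \mbb{Z} \to 0 \]
is exact on sections over every open subset of $X$. Here $x$ runs over
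the codimension $1$ points of $X_K$. This is a flasque resolution, so
$\HH^q(X, j_* \OO_{X_K}^{\times}) = 0$ for $q > 0$. Hence the sequence
\[ 1 \to \OO_X^{\times} \to j_* \OO_{X_K}^{\times} \to \mcal{Q}_X
\to 1 \]
yields $\HH^1(Z, \mcal{Q}) \cong \HH^2(X, \OO_X^{\times})$. This
sequence maps to (\ref{eqn1.1}), and $\mcal{T}_X$ is the
$\mcal{I}_X$-torsor induced from $\mcal{T}'_X$. So the isomorphism
sends $[\mcal{L}(\omega^{-1})]$ to $\ob(X)$.

For the last assertion, note that the $m$th power of the torsor
$\mcal{L}(M)$ is $\mcal{L}(M^{\otimes m})$, and that a module has a
lattice if and only if its inverse does.
\end{proof}

The same construction provides embeddings of open subsets of $X$.

\begin{lem} \label{lem2.3}
Let $g \in V[u_1, \ldots, u_l]$ be a polynomial such that $e := g(b)$
is not nilpotent modulo $t$. Put $f := g(x) \in R_0$ and
$P := V[u][1/g]$, and let $P \to A_e$ be the surjection
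$u_i \mapsto b_i$. Suppose the kernel of $P_K \to (A_e)_K$ has
generators $h_1, \ldots, h_c$ such that
$K[w_1, \ldots, w_c] \to P_K$, $w_i \mapsto h_i$, is flat. Then $R_f$
is a quotient of a regular ring.
\end{lem}

\begin{proof}
The element $g(u + t \tau)$ is a unit of $\wh{P}$. So Lemma
\ref{lem2.1} gives a flat homomorphism
\[ \psi : K[w, x][1/f] \to \wh{P}[1/t], \qquad
w_i \mapsto h_i, \quad x_i \mapsto u_i + t \tau_i . \]
The ring $S := \psi^{-1}(\wh{P})$ contains the $x_i$ and $1/f$, so it
surjects onto $P/tP$. By Lemma \ref{lem2.2} it is noetherian, and it
has a faithfully flat map to the regular ring
$\wh{P} \times K[w, x][1/f]$. Hence $S$ is regular.

Let $\bar{S} \subset K[x][1/f]$ be the image of $S$ under
$w \mapsto 0$, and write $R_1 := R_0[1/f]$. Since
$R_1 / t^j R_1 = A_e / t^j A_e$ for all $j$, the ring $R_1$ is the
preimage of $\wh{A_e}$ in $K[x][1/f]$. Therefore
$\bar{S} \subset R_1$, and $\bar{S}[1/t] = R_1[1/t]$.

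By flatness $\bar{S} \otimes_S \wh{P}$ is a quotient of $\wh{P}$ with
no $t$-torsion. After inverting $t$ it becomes
$\wh{P}[1/t]/(h) = \wh{A_e}[1/t]$. So it equals $\wh{A_e}$. Reducing
modulo $t$ we get $\bar{S} / t \bar{S} = R_1 / t R_1$, that is,
$\bar{S} \cap t R_1 = t \bar{S}$. Each element of $R_1$ is multiplied
into $\bar{S}$ by a power of $t$, and it follows that $\bar{S} = R_1$.
Finally $R_f$ is a localization of $R_1$, and so it is a quotient of a
localization of $S$.
\end{proof}

\section{Canonical Bundles that Extend Only Locally}

We keep the ring $V$ of Section 2. By Theorem \ref{thm2.1}, what we
need are algebras $A$ for which $\omega$ has lattices locally but not
globally.

Fix positive integers $\ba = (a_1, \ldots, a_r)$. Let
$z_1, \ldots, z_r$ be the coordinates on $W := (\mbb{P}^1_K)^r$, and
put $y := z_1^{a_1} \cdots z_r^{a_r} / t$. Let $H \subset W$ be the
divisor of multidegree $\ba$ with affine equation $y = 1$. It is
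ample, so $W - H$ is affine. For $1 \leq j \leq r$ define a discrete
valuation $v_j$ of $K(z)$ by
\[ v_j \Bigl( \sum\nolimits_{\mu \in \mbb{Z}^r} c_{\mu} z^{\mu} \Bigr)
:= \min_{\mu} \bigl( a_j \operatorname{ord}_t(c_{\mu}) + \mu_j \bigr) . \]
Write $v := (v_1, \ldots, v_r)$. Thus $v(t) = \ba$ and
$v(y) = v(1 - y) = 0$. Consider the normal domains
\begin{equation} \label{eqn3.1}
\begin{aligned}
A & := \{ h \in \Gamma(W - H, \OO_W) \mid v(h) \geq 0 \} , \\
B_0 & := \{ h \in K[z_1, \ldots, z_r] \mid v(h) \geq 0 \} , \\
B_1 & := \{ h \in K[z_1^{-1}, \ldots, z_r^{-1}] \mid v(h) \geq 0 \} .
\end{aligned}
\end{equation}
The functions $e_0 := (1 - y)^{-1}$ and $e_1 := (1 - y^{-1})^{-1}$ lie
in $A$, and $e_0 + e_1 = 1$. On $W - H$ the function $e_0$ is nonzero
exactly where all $z_j \neq \infty$, and $e_1$ is nonzero exactly
where all $z_j \neq 0$. As $v(e_i) = 0$, we obtain
\begin{equation} \label{eqn3.2}
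A[1/e_i] = B_i[e_i] \qquad \text{for } i = 0, 1 .
\end{equation}

The ring $B_i$ is spanned over $V$ by the monomials $t^c z^{\mu}$ with
$(c, \mu)$ in the monoid
\[ \Sigma_i := \{ (c, \mu) \in \mbb{Z} \times \mbb{Z}^r \mid
(-1)^i \mu_j \geq 0 \text{ and } a_j c + \mu_j \geq 0
\text{ for all } j \} . \]
This monoid is finitely generated and saturated, so $V[\Sigma_i]$ is
Cohen-Macaulay \cite{Ho}. Let $s \in V[\Sigma_i]$ be the monomial
$(1, 0)$. Then $V[\Sigma_i]$ is free over $V[s]$, with one basis
element for each exponent $\mu$ that occurs, and hence
$B_i = V[\Sigma_i]/(s - t)$. We conclude from (\ref{eqn3.2}) that $A$
is a normal Cohen-Macaulay domain of finite type over $V$. Its generic
fiber is $W - H$.

Let $\mathfrak{n}_i \subset B_i$ be the prime ideal spanned by the
monomials with $\mu \neq 0$, and let $\m_i := \mathfrak{n}_i + t B_i$.
Since $y \in \m_0$ and $y^{-1} \in \m_1$, these maximal ideals define
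two closed points of $Z$, with $A_{\m_i} = (B_i)_{\m_i}$.

\begin{lem} \label{lem3.1}
If $g$ is a unit of $A_{\m_i}[1/t]$, then $v(g) \in \mbb{Z} \ba$.
\end{lem}

\begin{proof}
Write $B := A_{\m_i}$. The constant term of an element of
$B_i - \m_i$ is a unit of $V$, so such an element has $v = 0$.
Therefore $B = \{ h \in B[1/t] \mid v(h) \geq 0 \}$, and $g B$ is the
localization at $\m_i$ of the module
\[ \{ h \in B_i[1/t] \mid v(h) \geq v(g) \} . \]
This module is spanned by monomials. By Nakayama's lemma one of them,
say $t^c z^{\mu}$, generates $g B$. Then $z^{\mu}$ is a unit of
$B[1/t]$. It cannot lie in the proper ideal $\mathfrak{n}_i B[1/t]$,
so $\mu = 0$. Thus $v(g) = v(t^c) = c \ba$.
\end{proof}

\begin{lem} \label{lem3.2}
The module $\omega$ has a lattice over $A[1/e_0]$ and over $A[1/e_1]$.
For an integer $m$ the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $\omega^{\otimes m}$ has a lattice over $A$.
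\item[\textup{(ii)}] $\omega^{\otimes m}$ has a lattice over the
semilocal ring of $A$ at $\{ \m_0, \m_1 \}$.
\item[\textup{(iii)}] $(2m, \ldots, 2m) \in \mbb{Z} \ba$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $\omega[1/e_i]$ is free with basis $\theta_i$, where
\[ \theta_0 := \dd z_1 \wedge \cdots \wedge \dd z_r , \qquad
\theta_1 := (z_1 \cdots z_r)^{-2} \theta_0 . \]
This proves the first assertion. Clearly (i) implies (ii).

Assume (ii). A lattice over a semilocal ring is free. Write its
generator as $g_0 \theta_0^m = g_1 \theta_1^m$. Then $g_i$ is a unit
of $A_{\m_i}[1/t]$, and $g_1 / g_0 = (z_1 \cdots z_r)^{2m}$. By Lemma
\ref{lem3.1},
\[ (2m, \ldots, 2m) = v(g_1) - v(g_0) \in \mbb{Z} \ba . \]

Finally assume (iii). Then the $m$th power of the canonical bundle of
$W$ is a power of $\OO_W(H)$. So $\omega^{\otimes m}$ is free, and (i)
holds.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm0.1}}]
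Choose $V$ from Example \ref{exa2.1}. Take $r = 1$ and
$a := a_1 = 2n$, and write $z := z_1$. Then
\[ B_0 = V[z, y]/(z^a - t y) , \qquad
B_1 = V[t z^{-1}, \ldots, t z^{-a}] . \]
The elements $b_i := e_0 z^i$, for $0 \leq i \leq a - 1$, lie in $A$.
They generate it, as one sees after inverting $e_0 = b_0$ or
$e_1 = 1 - b_0$: we have $z = b_1 / e_0$, $y = 1 - 1/e_0$ and
$t z^{i - a} = - b_i / e_1$. Let $R$ be the ring (\ref{eqn2.1}) made
from these generators, with variables numbered
$x_0, \ldots, x_{a-1}$, and put $f := x_0$.

By Theorem \ref{thm2.1} and Lemma \ref{lem3.2}, $R$ is an excellent
normal domain of dimension $2$, and $R_f$ and $R_{1-f}$ have dualizing
complexes. Moreover $m \cdot \ob(\Spec R) = 0$ if and only if $2n$
divides $2m$. This proves (2). The same two results show that the
semilocal ring of $R$ at $\{ \m_0, \m_1 \}$ has no dualizing complex.

Next we locate the singular points. The ring $R_K$ is regular, and
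along $Z$ the rings $R$ and $A$ have the same completed local rings.
The ring $B_0$ is a hypersurface whose only singular point is $\m_0$.
The only point of $Z$ where $e_0$ vanishes is $\m_1$, since there
$t = y^{-1} = 0$, and $(t z^{-i})^a = t^{a-i} y^{-i}$. The ring $R$ is
not Gorenstein, because it has no dualizing complex. So $\m_1$ is
singular, and (3) is proved.

To finish (1) we check the hypothesis of Lemma \ref{lem2.3}. Let
$u_0, \ldots, u_{a-1}$ be variables, and set $u_a := t (u_0 - 1)$.
Then $u_i$ maps to $e_0 z^i$ for all $0 \leq i \leq a$. For
$g = u_0$ take
\[ h_i := u_i - u_0 (u_1 / u_0)^i , \qquad 2 \leq i \leq a . \]
The ring $P_K$ is a polynomial ring in $h_2, \ldots, h_{a-1}$ over
$K[u_0^{\pm 1}, u_1]$, and $h_a$ is a nonconstant element of the
latter domain. So $P_K$ is flat over $K[h_2, \ldots, h_a]$. With
$z = u_1 / u_0$ we get
\[ P_K / (h) = K[u_0^{\pm 1}, z] / \bigl( u_0 (1 - y) - 1 \bigr)
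= A_K[1/e_0] , \]
as required. For $g = 1 - u_0 = - u_a / t$ take
$h_i := u_{a-i} - u_a (u_{a-1} / u_a)^i$, again for $2 \leq i \leq a$.
The same argument applies, now over $K[u_a^{\pm 1}, u_{a-1}]$ and with
$z^{-1} = u_{a-1} / u_a$. The last equation becomes
$g \cdot (1 - y^{-1}) = 1$, so $P_K/(h) = A_K[1/e_1]$. Hence $R_f$ and
$R_{1-f}$ are quotients of regular rings.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm0.2}}]
For dimension $3$ take $\ba = (1, 2)$ in (\ref{eqn3.1}), over any of
the rings of Example \ref{exa2.1}. Condition (iii) of Lemma
\ref{lem3.2} holds only for $m = 0$, and Theorem \ref{thm2.1} gives
the result.

For dimension $2$ we degenerate a curve. Let $E$ be a smooth
projective complex curve of genus $2$, with canonical class $K_E$.
Choose a reduced effective divisor $\Delta_2$ of degree $2$ such that
$\Delta_2 - K_E$ is not torsion. The system $|K_E + \Delta_2|$ has
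degree $4$, so it has no base points. Choose a reduced member
$\Delta_1$ disjoint from $\Delta_2$. Comparing degrees, a relation
between $\Delta_1$ and $\Delta_2$ in $\operatorname{Pic} E$ would be a
multiple of $\Delta_1 - 2 \Delta_2 \sim K_E - \Delta_2$. So these two
classes are linearly independent. Let $E'$ be an elliptic curve with
points $p_1, p_2$ whose difference is not torsion. They are linearly
independent in $\operatorname{Pic} E'$.

Form a nodal curve from $E$, $E'$ and two copies $C_1, C_2$ of
$\mbb{P}^1$, by attaching $C_i$ to $E$ along $\Delta_i$ and to $E'$ at
$p_i$. Mark one further point on each $C_i$. The result is a stable
pointed curve. The moduli stack of such curves is smooth, and the
smoothing parameters of the nodes are part of a coordinate system
\cite{Kn}. Take a smooth curve through our point in an \'etale chart,
transversal to each branch of the boundary, and let $V$ be its local
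ring. We get a regular projective flat curve $\mcal{C}$ over $V$, with
special fiber $E + E' + C_1 + C_2$, and two sections through the
marked points. Let $H$ be their sum.

The divisor $H$ meets $C_1$ and $C_2$, and misses $E$ and $E'$. By
\cite{BLR} Section 6.7, Theorem 1, a large multiple of $H$ defines a
morphism onto a normal projective curve over $V$, which contracts
exactly $E$ and $E'$. Removing the image of $H$, which is ample, we
obtain a proper birational morphism
\[ \pi : \mcal{C} - H \to Y = \Spec A . \]
Here $A$ is a normal domain of finite type over $V$, with smooth
generic fiber of dimension $1$. The relative dualizing sheaf
$\omega_{\mcal{C}}$ is a line bundle extending $\omega$. We have
\[ \begin{aligned}
\omega_{\mcal{C}}|_E & \sim K_E + \Delta_1 + \Delta_2 \sim 2 \Delta_1 ,
& \qquad E|_E & \sim - \Delta_1 - \Delta_2 , \\
\omega_{\mcal{C}}|_{E'} & \sim p_1 + p_2 ,
& E'|_{E'} & \sim - p_1 - p_2 .
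\end{aligned} \]

We claim that $\omega$ has lattices locally on $Y$. Away from the two
points $\pi(E)$ and $\pi(E')$ we can use $\omega_{\mcal{C}}$. The line
bundle $L := \omega_{\mcal{C}}(-2 C_1)$ is trivial on $E$. For
$j \geq 1$ the bundle $L(-jE)|_E$ has degree $6j > 2$, so its $\HH^1$
vanishes. Hence a nowhere zero section of $L|_E$ lifts compatibly to
all the thickenings $jE$. By the theorem on formal functions it lifts
to the preimage of a neighborhood $U$ of $\pi(E)$. Since $\pi$ is
proper, we can shrink $U$ so that the lift is nowhere zero. Then
$\omega$ is free on $U_K$, and so it has a lattice over $U$. At
$\pi(E')$ we argue in the same way with $L := \omega_{\mcal{C}}(E')$,
the degrees now being $2j > 0$.

Suppose $\omega^{\otimes m}$ has a lattice $N$ over $A$. As $\mcal{C}$
is regular,
\[ \pi^* N \cong \omega_{\mcal{C}}^{\otimes m}
(c_1 C_1 + c_2 C_2 + c E + c' E') |_{\mcal{C} - H} \]
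for some integers $c_1, c_2, c, c'$. This bundle is trivial on $E$ and
on $E'$, so
\[ (2m + c_1 - c) \Delta_1 + (c_2 - c) \Delta_2 \sim 0 , \qquad
(m + c_1 - c') p_1 + (m + c_2 - c') p_2 \sim 0 . \]
The first relation gives $c_2 - c_1 = 2m$, and the second gives
$c_1 = c_2$. Thus $m = 0$. Theorem \ref{thm2.1} now yields the desired
ring $R$.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor0.1}}]
The ring $R$ of Theorem \ref{thm0.1} is normal of dimension $2$, and
hence Cohen-Macaulay. Over a finite dimensional Cohen-Macaulay domain,
the dualizing complexes are the shifts of canonical modules. So $R_f$
and $R_{1-f}$ satisfy all three conditions, and $R$ fails the first.
If $R = G / \mathfrak{p}$ with $G$ Gorenstein and $\mathfrak{p}$ of
height $c$, then $\Ext^c_G(R, G)$ is a canonical module, by \cite{BH}
Theorem 3.3.7. So $R$ fails the other two conditions as well.

Now let $R$ be as in Theorem \ref{thm0.2}. By Lemma \ref{lem1.2} a
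finite module of finite injective dimension has rank $0$. Suppose $R'$
is a domain, finite and flat of degree $d$ over $R$, with a dualizing
complex $D'$. By flatness, injective $R'$-modules are injective over
$R$. So Lemma \ref{lem1.2} applies to $N := D'$ with $m = \pm d$. This
contradicts the fact that $\ob(\Spec R)$ has infinite order.
\end{proof}

\begin{rem}
The absence of a canonical module in Theorem \ref{thm0.1} can be read
off the divisor class group. Since $R[1/t]$ is factorial, this group
is generated by the curve $Z_{\mathrm{red}}$, and
$a Z_{\mathrm{red}} = \operatorname{div}(t)$. At $\m_0$ the class of
$Z_{\mathrm{red}}$ already has order $a$. Hence a divisor that is
Cartier at $\m_0$ is principal. But a canonical divisor would have to
be Cartier at the Gorenstein point $\m_0$, and not Cartier at $\m_1$.
\end{rem}

\begin{rem}
Take $V = \mbb{Z}_{(p)}$. Then $p$ lies in the Jacobson radical of the
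ring $R$ of Theorem \ref{thm0.1}, and $R/pR$ is of finite type over
$\mbb{F}_p$. So the theorem of \cite{BBST} does not extend to
excellent schemes whose closed points all lie on an $F$-finite special
fiber. In the same way, the theorem of \cite{Ly} that dualizing
complexes lift from $S/I$ to an $I$-adically complete noetherian ring
$S$ fails for excellent Zariski pairs, even if $S$ is known to have
dualizing complexes locally.
\end{rem}

\begin{thebibliography}{FFGR}

\bibitem[BBST]{BBST} B.\ Bhatt, M.\ Blickle, K.\ Schwede and
K.\ Tucker, $F$-finite schemes have a dualizing complex,
arXiv:2604.20005.

\bibitem[BH]{BH} W.\ Bruns and J.\ Herzog, ``Cohen-Macaulay Rings,''
revised ed., Cambridge Univ.\ Press, 1998.

\bibitem[BL]{BL} A.\ Beauville and Y.\ Laszlo, Un lemme de descente,
C.\ R.\ Acad.\ Sci.\ Paris \textbf{320} (1995).

\bibitem[BLR]{BLR} S.\ Bosch, W.\ L\"utkebohmert and M.\ Raynaud,
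``N\'eron Models,'' Springer, 1990.

\bibitem[EGA]{EGA} A.\ Grothendieck and J.\ Dieudonn\'e,
``\'El\'ements de G\'eom\'etrie Alg\'ebrique IV,'' seconde partie,
Publ.\ Math.\ IHES \textbf{24} (1965).

\bibitem[Fa]{Fa} G.\ Faltings, Zur Existenz dualisierender Komplexe,
Math.\ Z.\ \textbf{162} (1978).

\bibitem[FFGR]{FFGR} R.\ Fossum, H.-B.\ Foxby, P.\ Griffith and
I.\ Reiten, Minimal injective resolutions with applications to
dualizing modules and Gorenstein modules, Publ.\ Math.\ IHES
\textbf{45} (1975).

\bibitem[FR]{FR} D.\ Ferrand and M.\ Raynaud, Fibres formelles d'un
anneau local noeth\'erien, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4)
\textbf{3} (1970).

\bibitem[Ga]{Ga} O.\ Gabber, Notes on some $t$-structures, in
``Geometric Aspects of Dwork Theory,'' de Gruyter, 2004.

\bibitem[He]{He} R.\ Heitmann, Characterization of completions of
unique factorization domains, Trans.\ Amer.\ Math.\ Soc.\
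\textbf{337} (1993).

\bibitem[Hi]{Hi} V.\ Hinich, Rings with approximation property admit a
dualizing complex, Math.\ Nachr.\ \textbf{163} (1993).

\bibitem[Ho]{Ho} M.\ Hochster, Rings of invariants of tori,
Cohen-Macaulay rings generated by monomials, and polytopes, Ann.\ of
Math.\ \textbf{96} (1972).

\bibitem[HRW]{HRW} W.\ Heinzer, C.\ Rotthaus and S.\ Wiegand,
``Integral Domains Inside Noetherian Power Series Rings,'' Amer.\
Math.\ Soc., 2021.

\bibitem[Ka]{Ka} T.\ Kawasaki, On arithmetic Macaulayfication of
Noetherian rings, Trans.\ Amer.\ Math.\ Soc.\ \textbf{354} (2002).

\bibitem[KM]{KM} F.\ Knudsen and D.\ Mumford, The projectivity of the
moduli space of stable curves I, Math.\ Scand.\ \textbf{39} (1976).

\bibitem[Kn]{Kn} F.\ Knudsen, The projectivity of the moduli space of
stable curves II, Math.\ Scand.\ \textbf{52} (1983).

\bibitem[KS]{KS} K.\ Kurano and K.\ Shimomoto, Ideal-adic completion
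of quasi-excellent rings (after Gabber), Kyoto J.\ Math.\
\textbf{61} (2021).

\bibitem[Ly]{Ly} S.\ Lyu, Formal lifting of dualizing complexes and
consequences, preprint.

\bibitem[Ma]{Ma} H.\ Matsumura, ``Commutative Ring Theory,''
Cambridge Univ.\ Press, 1986.

\bibitem[Ni]{Ni} J.\ Nishimura, A few examples of local rings I,
Kyoto J.\ Math.\ \textbf{52} (2012).

\bibitem[Og]{Og} T.\ Ogoma, Existence of dualizing complexes,
J.\ Math.\ Kyoto Univ.\ \textbf{24} (1984).

\bibitem[RD]{RD} R.\ Hartshorne, ``Residues and Duality,'' Lecture
Notes in Math.\ \textbf{20}, Springer, 1966.

\bibitem[Ro]{Ro} C.\ Rotthaus, Nicht ausgezeichnete, universell
japanische Ringe, Math.\ Z.\ \textbf{152} (1977).

\bibitem[Sh]{Sh} R.\ Y.\ Sharp, Necessary conditions for the existence
of dualizing complexes in commutative algebra, in Lecture Notes in
Math.\ \textbf{740}, Springer, 1979.

\bibitem[We]{We} D.\ Weston, On descent in dimension two and non-split
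Gorenstein modules, J.\ Algebra \textbf{118} (1988).

\end{thebibliography}

\end{document}
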